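\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\dG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Counting odd cycles in regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $t_m(n,k)$ be the minimum number of $m$-cycles in a $k$-regular graph on $n$ vertices, where $m$ and $n$ are odd and $k$ is even. Lo and He, Hou, Ma and Xie determined $t_3(n,k)$ for large $n$, and the latter authors asked for $t_m(n,k)$ in the range $\frac{2n}{m+2}<k<\frac n2$. We solve this problem asymptotically for every odd $m$. Throughout the range, $t_m(n,k)$ has order $(2k(j+1)-n)\,n^{m-j-1}$, where $j=\lfloor \frac n{2k}\rfloor$. We find the leading constant unless $\frac n{2k}$ approaches an integer from below. We also determine $t_5(n,k)$ exactly for $\frac{2n}7<k\le\frac n2-C\sqrt n$, and show for every odd $m\ge5$ that the extremal graphs belong to Lo's family when $\frac n3<k\le\frac n2-Cn^{1-1/(m-3)}$.
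\end{abstract}

\section{Introduction}
We study how many odd cycles of a given length a regular graph must contain when its degree is less than half its order. For an odd integer $m\ge3$, let $t_m(n,k)$ be the minimum number of copies of $C_m$ in a $k$-regular graph on $n$ vertices. If $n$ is even and $k\le \frac n2$, then bipartite graphs give $t_m(n,k)=0$. If $n$ is odd and $k>0$, then $k$ must be even and the graph cannot be bipartite. A theorem of Andr\'asfai, Erd\H os and S\'os \cite{AES} then forces an odd cycle of length at most $m$ once $k>\frac{2n}{m+2}$. Cambie, de Joannis de Verclos and Kang \cite{CdVK} proved that for large $n$ the same condition forces a cycle of length exactly $m$, and that it is sharp. See \cite{CT,NWX} for more on such regular Tur\'an problems.

For triangles the minimum is known. Lo \cite{Lo} proved the following for $k>\frac{2n}5+\frac{12\sqrt n}5$, and He, Hou, Ma and Xie \cite{HHMX} settled the remaining degrees.

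\begin{thm}[\cite{HHMX,Lo}]
If $n\ge10^9$ is odd, $k$ is even and $\frac{2n}5<k<\frac n2$, then $t_3(n,k)=\frac k4(3k-n-1)$.
\end{thm}

\begin{problem}[He, Hou, Ma and Xie \cite{HHMX}]\label{prob}
Determine $t_m(n,k)$ for odd $m$, odd $n$ and even $k$ with
\begin{equation}\label{eq:range}
\frac{2n}{m+2}<k<\frac n2.
\end{equation}
\end{problem}

We know of no earlier estimate of the right order for any $m\ge5$. In this paper we solve Problem~\ref{prob} asymptotically for every $m$. The answer depends on the integer and fractional parts of $\frac n{2k}$, so we write
\[
\frac n{2k}=j+\rho\quad\text{with } j\in\mathbb N \text{ and } 0<\rho<1,\qquad\text{and}\qquad \nu=\frac{m+1}2-2j.
\]
By \eqref{eq:range}, $\nu\ge0$. Our first result gives the order of magnitude in the whole range.

\begin{thm}\label{thm:order}
For every odd $m\ge3$ there are $c,C>0$ such that for all large odd $n$ and all even $k$ satisfying \eqref{eq:range},
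\[
c\,(1-\rho)k^{m-j}\le t_m(n,k)\le C\,(1-\rho)k^{m-j}.
\]
\end{thm}

Thus the exponent drops by one each time $k$ passes below one of $\frac n4,\frac n6,\frac n8,\dots$. For example, away from these points, the minimum number of $11$-cycles has order $n^{10}$ for $\frac n4<k<\frac n2$, order $n^9$ for $\frac n6<k<\frac n4$, and order $n^8$ for $\frac{2n}{13}<k<\frac n6$.

To state the leading constant, put
\[
R_x(z)=\frac{1-x}{(1-z)(1-x^2z)}\qquad\text{and}\qquad\theta(x)=\min\Big\{1,\frac x{1-x}\Big\}
\]
for $0\le x<1$. Writing $[z^\nu]$ for the coefficient of $z^\nu$, define
\begin{equation}\label{eq:Phi}
\Phi_{j,\nu}(\rho)=\min_{\substack{x_1,\dots,x_j\ge0\\x_1+\dots+x_j=\rho}}\ [z^\nu]\ \big(1-\theta(x_1)+\theta(x_1)z\big)\prod_{i=1}^jR_{x_i}(z).
\end{equation}
Our main result is the following.

\begin{thm}\label{thm:main}
Fix an odd $m\ge3$. As $n\to\infty$ through odd integers, uniformly for even $k$ satisfying \eqref{eq:range},
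\[
t_m(n,k)=\big(4^{-j}\,\Phi_{j,\nu}(\rho)+o(1)\big)k^{m-j}.
\]
\end{thm}

We will see that $\Phi_{j,\nu}(\rho)\ge\min\{\frac12,1-\rho\}$. So this is an asymptotic formula whenever $\rho$ stays away from $1$. We record two cases in which it has a closed form.

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{thm:main}, the following hold.
\begin{itemize}
\item[(i)] If $k>\frac n4$, then $t_m(n,k)=\frac14\Big(\frac{1-\rho^{m-3}}{1+\rho}+\max\{1-2\rho,0\}\,\rho^{m-3}+o(1)\Big)k^{m-1}$.
\item[(ii)] If $m=4j-1$, then $t_m(n,k)=(1+o(1))\,4^{-j}\big((2j+1)k-n\big)k^{m-j-1}$.
\end{itemize}
\end{corollary}

The bound is attained by rings of $j$ bipartite graphs joined through $j$ single vertices. These form the family $\dG(n,k)$ of Definition~\ref{dfn:G}, which for $k>\frac{2n}5$ is Lo's family \cite{Lo}. For $j=1$ we also obtain exact results.

\begin{thm}\label{thm:exact}
For every odd $m\ge5$ there is $C>0$ such that the following hold for all large odd $n$ and even $k$.
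\begin{itemize}
\item[(i)] If $\frac{n+1}3\le k\le\frac n2-Cn^{1-1/(m-3)}$, then every graph attaining $t_m(n,k)$ belongs to $\dG(n,k)$.
\item[(ii)] If $m=5$ and $\frac{2n}7<k\le\frac n2-C\sqrt n$, then the graphs attaining $t_5(n,k)$ are exactly the members of $\dG(n,k)$. With $r=\frac{3k-n-1}2$ and $u=\frac{n-k-1}2$,
\[
t_5(n,k)=\begin{cases}
\frac18k^2(k-1)(4k-n-1)&\text{if }k<\frac{n+1}3,\\[3pt]
\frac k2\big(r(r-1)^2+(k-2)ru+\frac14k^2u\big)&\text{if }k\ge\frac{n+1}3.
\end{cases}
\]
\end{itemize}
\end{thm}

Our proof uses two earlier ideas. One is the observation in \cite{CdVK} that at least $\frac k2$ edges must be deleted to make the graph bipartite. The other is the classical degree count on a shortest odd cycle \cite{AES}. As in \cite{HHMX}, graphs close to a blow-up of $C_{m+2}$ need separate treatment. The new steps are a ring structure for extremal graphs, and an inequality which shows that single vertices of balanced degrees are the cheapest way to close the ring.

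The paper is organized as follows. Section~2 estimates walks in dense bipartite graphs and defines $\dG(n,k)$. Section~3 derives Theorems~\ref{thm:order} and~\ref{thm:main} and Corollary~\ref{cor} from the two new steps, which are proved in Sections~4 and~5. Section~6 proves Theorem~\ref{thm:exact}, and Section~7 discusses what remains open.

\section{Preliminaries}
Throughout, $m\ge3$ is odd, $n$ is odd and large, $k$ is even and satisfies \eqref{eq:range}, and $h=\frac k2$. We write $c_m(G)$ for the number of $m$-cycles in $G$. An $n$-vertex $k$-regular graph $G$ is \emph{extremal} if $c_m(G)=t_m(n,k)$. Let $y_+=\max\{y,0\}$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $m$. In particular $k=\Omega(n)$.

We use the degree form of the regularity lemma, together with the standard slicing and counting lemmas for regular pairs (see \cite{KS}).

\begin{lem}[\cite{KS}]\label{lem:reg}
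For every $\eps>0$ there is $M$ such that the following holds for every $d\in[0,1]$ and every large graph $G$ of order $n$. There are a partition of $V(G)$ into a set of size at most $\eps n$ and at most $M$ clusters of equal size, and a spanning subgraph $G'$ with $d_{G'}(v)>d_G(v)-(d+\eps)n$ for all $v$, such that in $G'$ each cluster is independent and each pair of clusters is $\eps$-regular with density $0$ or more than $d$.
\end{lem}

For $a,b\in[0,1]$ and $x\in[0,1)$, let
\[
\tau(a,b,x)=\frac{(a+b-1-x)_+}{ab(1-x)},
\]
which is read as $0$ when the numerator vanishes. This function is symmetric and nondecreasing in $a$ and $b$, takes values in $[0,1]$, and satisfies $\tau(\frac12,1,x)=1-\theta(x)$. We also have
\begin{equation}\label{eq:coef}
[z^s]R_x(z)=\frac{1-x^{2s+2}}{1+x},\qquad
[z^s]R_x(z)\big(\lambda+(1-\lambda)z\big)=\frac{1-x^{2s}}{1+x}+\lambda(1-x)x^{2s}.
\end{equation}
In particular, the coefficients of $R_x$ are nondecreasing in $s$ and nonincreasing in $x$, and $\Phi_{j,\nu}$ is Lipschitz.

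Let $F$ be a bipartite graph with parts $X,Y$, and let $U$ be its bipartite complement. We identify graphs with their adjacency matrices. Let $W^F_t(A,B)$ count the walks of length $t$ in $F$ from $A$ to $B$, and let $W_t^F(A)$ count those starting in $A$. Suppose that each of $A,B$ lies in one part, and that $t$ is even exactly when this is the same part. The identity $F^t-(-U)^t=\sum_{i<t}(-U)^i(F+U)F^{t-1-i}$ gives
\begin{equation}\label{eq:tele}
W_t^F(A,B)=(-1)^tW_t^U(A,B)+\sum_{i=0}^{t-1}(-1)^iW_i^U(A)\,W^F_{t-1-i}(B).
\end{equation}
If all degrees are $(1+O(\sigma))k$ in $F$ and $(x+O(\sigma))k$ in $U$, then for $t=O(1)$ it follows that
\begin{equation}\label{eq:walk}
W_t^F(A,B)=(-1)^tW_t^U(A,B)+\Big(\frac{1-(-x)^t}{1+x}+O(\sigma)\Big)|A||B|k^{t-1}.
\end{equation}

\begin{lem}\label{lem:walk}
Let $0<\sigma\le\frac1{10}$, $x\in[0,1)$ and $a,b\in[0,1]$. Suppose that $|X|$ and $|Y|$ lie between $(1+x-O(\sigma))k$ and $(1+x-2\sigma)k$, and that all degrees of $U$ lie between $(x-O(\sigma))k$ and $(x-\sigma)k$. Let $A,B$ be nonempty sets, each inside one part, with $a-\sigma\le|A|/k\le a$ and $b-\sigma\le|B|/k\le b$. Put $\pi=0$ and $\lambda=\tau(a,b,x)$ if they lie in the same part, and $\pi=1$ and $\lambda=\tau(\max\{a,b\},1,x)$ otherwise. Then for $0\le s\le m$,
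\[
W^F_{2s+\pi}(A,B)\ge\Big([z^s]R_x(z)\big(\lambda+(1-\lambda)z\big)-O(\sigma)\Big)|A||B|k^{2s+\pi-1}.
\]
\end{lem}

\begin{proof}
Assume $|A|\le|B|$. Let $d_-$ and $d_+$ be the minimum and maximum degrees of $U$.

Let $\pi=0$, say $A,B\subseteq X$. If $\lambda=0$, then \eqref{eq:coef} and \eqref{eq:walk} suffice. Otherwise $a+b>1+x$, so $|B|\ge k/3$, and
\[
W^U_{2s}(A,B)\ge|A|d_-^{2s}-(|X|-|B|)d_+^{2s}\ge(a+b-1-x)k\,d_+^{2s}-O(\sigma)|A|k^{2s}.
\]
This is at least $(\lambda(1-x)x^{2s}-O(\sigma))|A||B|k^{2s-1}$, and we apply \eqref{eq:coef} and \eqref{eq:walk}.

Let $\pi=1$ and $M=\max\{a,b\}$. Then $W^U_{2s+1}(A,B)\le|A|\,d_+^{2s}\min\{|B|,d_+\}$. If $M>x$, then $d_+/|B|\le\frac{x-\sigma}{M-\sigma}\le\frac xM$. So in all cases $W^U_{2s+1}(A,B)\le(1-\lambda(1-x))x^{2s}|A||B|k^{2s}$. Again \eqref{eq:coef} and \eqref{eq:walk} finish the proof.
\end{proof}

We now define the extremal construction. A \emph{block} is a bipartite graph $F$ with two disjoint \emph{ports} $A,B$ of size $h$, whose vertices have degree $k-1$, while all other vertices have degree $k$. We use two kinds, which we describe through the complement $U$.
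\begin{itemize}
\item An \emph{odd block} with parameter $0\le p\le k-1$ has $|X|=|Y|=k+p$. There are sets $A\subseteq X'\subseteq X$ and $B\subseteq Y'\subseteq Y$ with $|X'|=|Y'|=\max\{h,p+1\}$ such that no edge of $U$ leaves $X'\cup Y'$. The degrees of $U$ are $p+1$ on $A\cup B$ and $p$ elsewhere. (If $p+1>h$, then $U[X',Y']$ is complete apart from a perfect matching between $X'\setminus A$ and $Y'\setminus B$.)
\item An \emph{even block} with parameter $0\le p\le h$ has $X=A\cup B\cup C$ with $|C|=p$, and $Y=Y'\cup Y''$ with $|Y'|=h+p-1$ and $|Y''|=h$. Every edge of $U$ joins $A\cup C$ to $Y'$ or $B$ to $Y''$. The degrees of $U$ are $p-1$ on $C$ and $p$ elsewhere.
\end{itemize}
Both kinds exist, as one sees by assigning neighbors in $U$ in cyclic order. They have $2k+2p$ and $2k+2p-1$ vertices, respectively.

\begin{dfn}\label{dfn:G}
Take an odd block $F_1$ and even blocks $F_2,\dots,F_j$, with ports $A_i,B_i$ and parameters $p_i$ satisfying $\sum p_i=\frac{n-1}2-jk=\rho k-\frac12$. For each $i$ modulo $j$, add a vertex $v_i$ joined to $A_i\cup B_{i+1}$. The family $\dG(n,k)$ consists of all graphs obtained in this way.
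\end{dfn}

These graphs are $k$-regular of order $n$.

\begin{lem}\label{lem:upper}
We have $t_m(n,k)=O((1-\rho)k^{m-j})$ and $t_m(n,k)\le(4^{-j}\Phi_{j,\nu}(\rho)+O(1/k))k^{m-j}$.
\end{lem}

\begin{proof}
Let $G\in\dG(n,k)$. Splitting any $v_i$ into two vertices, one for each port, makes $G$ bipartite. So an $m$-cycle consists of $v_1,\dots,v_j$ and a path from $B_i$ to $A_i$ in each $F_i$, and these paths have total length $m-2j$. In particular $c_m(G)=O(k^{m-j})$.

For the first bound we may therefore assume $\rho>\frac23$. Take $p_2=\dots=p_j=0$. Every path between the ports of $F_1$ uses an edge leaving $X'\cup(Y\setminus Y')$. There are at most $k+(k-1)(k-1-p_1)\le2(1-\rho)k^2$ such edges, and each lies in $O(k^{m-j-2})$ cycles of length $m$.

For the second bound, take a minimizer in \eqref{eq:Phi}. Since $\theta$ is nondecreasing, we may assume that $x_1$ is its largest coordinate. Let $p_i=\lfloor x_ik\rfloor\le h$ for $i\ge2$, so that $p_1=x_1k+O(1)$. In an even block, $W_t^U(A,B)=0$. In the odd block,
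\[
W^U_{2s+1}(A,B)=\big(x_1^{2s}\min\{2x_1,1\}+O(1/k)\big)h^2k^{2s}.
\]
By \eqref{eq:coef} and \eqref{eq:walk}, up to $O(1/k)$, the quantity $W_t^{F_i}(A_i,B_i)/(h^2k^{t-1})$ equals $[z^s]\,zR_{x_i}(z)$ for $i\ge2$ and $t=2s$. For $i=1$ and $t=2s+1$ it equals $[z^s]R_{x_1}(z)(1-\theta(x_1)+\theta(x_1)z)$. The values of $s$ add up to $\nu+j-1$. Hence $c_m(G)\le h^{2j}k^{m-3j}(\Phi_{j,\nu}(\rho)+O(1/k))$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:order} and~\ref{thm:main} and Corollary~\ref{cor}}
From now on we fix constants
\[
1/n\ll\eps\ll d\ll\eta\ll\zeta,\,1/m.
\]
Constants in $O_*(\cdot)$ and $\Omega_*(\cdot)$ may depend on $\eps,d,\eta,\zeta$ as well as on $m$.

Call $G$ \emph{cyclic} if it has disjoint vertex sets $V_i$, $i\in\mathbb Z_{m+2}$, of size $h+O(dn)$, such that each vertex of $V_i$ is adjacent to all but $O(dn)$ vertices of $V_{i-1}\cup V_{i+1}$. By \eqref{eq:range}, this forces $\frac nk=\frac{m+2}2-O(d)$.

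Given a partition of $V(G)$ into classes $X_1,Y_1,\dots,X_j,Y_j$, call an edge \emph{good} if it joins $X_i$ to $Y_i$ for some $i$, and \emph{bad} otherwise. A \emph{ring decomposition} consists of such a partition, a set $Z$ of $O_*(1)$ vertices, and disjoint sets $E_1,\dots,E_j$ of bad edges with the following properties, where indices are taken modulo $j$.
\begin{itemize}
\item[(R1)] Each $F_i=G[X_i\setminus Z,Y_i\setminus Z]$ has minimum degree at least $k-O(\eta n)$.
\item[(R2)] We have $|E_i|\ge h-O_*(1)$, and only $O_*(1)$ bad edges lie outside $\bigcup E_i$. Independent uniformly random edges $e_i\in E_i$ are pairwise disjoint with probability $1-O(\eta)$.
\item[(R3)] Each $E_i$ is partitioned into stars, called \emph{connectors}, each with one leaf or at least $\eta n/2$ leaves. A connector has two \emph{ports}: its set of leaves, and the set of vertices outside $Z$ joined to its center by good edges. One port lies in a part of $F_i$ and the other in a part of $F_{i+1}$. Their total size is at least $k-O(\eta n)$, and the set of leaves exceeds the other port in size by at most $O(\eta n)$.
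\item[(R4)] For any choice of one connector in each $E_i$, the two ports in $F_i$ lie in different parts for an odd number of indices $i$.
\end{itemize}

Here are the two key intermediate results.

\begin{thm}\label{thm:structure}
Every extremal graph $G$ satisfies one of the following.
\begin{itemize}
\item[(I)] $G$ is cyclic and $c_m(G)\ge(1-O(\eta))\frac{(m+2)k-2n}2\,h^{m-1}$.
\item[(II)] $c_m(G)=\Omega_*((1-\rho)k^{m-j})$, and if $\rho\le1-\zeta$, then $G$ has a ring decomposition.
\end{itemize}
\end{thm}

\begin{prop}\label{prop:opt}
Let $x_1,\dots,x_j\ge0$ have sum $\rho<1$, and let $a_i,b_i\in[0,1]$ satisfy $a_i+b_{i+1}=1$ for all $i$ modulo $j$. Let $I\subseteq[j]$ have size $2s+1$. Put $\lambda_i=\tau(\max\{a_i,b_i\},1,x_i)$ for $i\in I$ and $\lambda_i=\tau(a_i,b_i,x_i)$ for $i\notin I$. Put $\gamma_i=2\max\{a_i,b_{i+1}\}$, and let
\[
Q=[z^{\nu+j-1-s}]\prod_{i=1}^jR_{x_i}(z)\big(\lambda_i+(1-\lambda_i)z\big).
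\]
Then $\gamma_1\cdots\gamma_j\,Q\ge\Phi_{j,\nu}(\rho)$. If $j=1$, then $Q\ge\Phi_{1,\nu}(\rho)$.
\end{prop}

\noindent\textbf{Proof of Theorem~\ref{thm:order} (assuming Theorem~\ref{thm:structure}).}
The upper bound is in Lemma~\ref{lem:upper}. Since $(m+2)k-2n$ is a positive even integer, each of (I) and (II) gives the lower bound. \qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:main} (assuming Theorem~\ref{thm:structure} and Proposition~\ref{prop:opt}).}
Write $\Phi=\Phi_{j,\nu}(\rho)$ and let $G$ be extremal. By Lemma~\ref{lem:upper}, it suffices to prove $c_m(G)\ge(4^{-j}\Phi-O(\zeta))k^{m-j}$. Taking $x_1=\rho$ in \eqref{eq:Phi} shows that $\Phi=O(1-\rho)$, so we may assume $\rho\le1-\zeta$.

Suppose that (I) holds. If $j\ge2$, there is nothing to prove. If $j=1$, then either $m=3$ and $\rho=\frac14-O(d)$, or $m=5$ and $\rho=\frac34-O(d)$. In both cases \eqref{eq:coef} gives $\frac14\Phi k^{m-1}\le(1+O(d))h^{m-1}$, as required.

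So let $G$ have a ring decomposition. Let $\sigma$ be a sufficiently large constant multiple of $\eta$, and put $x_i=\max\{|X_i|,|Y_i|\}/k-1+3\sigma$. By (R1), $|X_i|-|Y_i|=O(\eta n)$. Hence $x_i\ge0$ and $\sum x_i=\rho+O(\eta)<1$.

Choose connectors $S_i\subseteq E_i$, and write $|S_i|$ for the number of edges. Call the choice \emph{clean} if the centers and the one-vertex ports are all distinct. By (R2),
\begin{equation}\label{eq:clean}
\sum_{\text{clean choices}}\ \prod_{i=1}^j|S_i|\ge(1-O(\eta))h^j.
\end{equation}
Fix a clean choice, and delete its centers from all the $F_i$ and from all ports. Let $A_i\subseteq V(F_i)$ and $B_{i+1}\subseteq V(F_{i+1})$ be the ports of $S_i$. By (R3), there are $a_i,b_{i+1}$ with sum $1$ which exceed $|A_i|/k$ and $|B_{i+1}|/k$, respectively, by amounts in $[0,\sigma]$. Moreover,
\[
|A_i||B_{i+1}|\ge(1-O(\eta))\,|S_i|\,\gamma_ih,\qquad\text{where }\gamma_i=2\max\{a_i,b_{i+1}\}.
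\]
Let $I$ be the set of indices in (R4).

Lemma~\ref{lem:walk} applies to each $F_i$ with the sets $A_i,B_i$. It remains true for paths in place of walks. Indeed, $A_i$ and $B_i$ are distinct single vertices or one of them has size $\Omega_*(n)$. So only $O_*(|A_i||B_i|k^{t-2})$ walks of length $t$ between them repeat a vertex.

Paths from $B_i$ to $A_i$ in the graphs $F_i$, of total length $m-2j$, form an $m$-cycle together with the centers. By Lemma~\ref{lem:walk}, the number of these cycles is at least
\begin{equation}\label{eq:count}
\big(\gamma_1\cdots\gamma_j\,Q-O(\eta)\big)\,h^jk^{m-3j}\prod_{i=1}^j|S_i|,
\end{equation}
with $Q$ as in Proposition~\ref{prop:opt}. Each such cycle has exactly $j$ bad edges, one in each $S_i$, so different choices give different cycles. Proposition~\ref{prop:opt} gives $\gamma_1\cdots\gamma_jQ\ge\Phi-O(\eta)$. Summing with \eqref{eq:clean} yields $c_m(G)\ge(4^{-j}\Phi-O(\eta))k^{m-j}$. \qed

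\medskip
\noindent\textbf{Proof of Corollary~\ref{cor}.}
In (i) we have $j=1$ and $2\nu=m-3$, so the formula follows from \eqref{eq:coef}. In (ii) we have $\nu=0$, and \eqref{eq:range} gives $\rho<\frac14$. The coefficient in \eqref{eq:Phi} is then $(1-2x_1)\prod_{i\ge2}(1-x_i)\ge1-2\rho$, with equality for $x_1=\rho$. Finally, $(1-2\rho)k=(2j+1)k-n$. \qed

\medskip
For $\nu\ge1$, the coefficient in \eqref{eq:Phi} is at least $\prod(1-x_i)\ge1-\rho$. With the last proof, this gives the bound $\Phi_{j,\nu}(\rho)\ge\min\{\frac12,1-\rho\}$ stated in the introduction.

\section{Proof of Theorem~\ref{thm:structure}}
Let $G$ be extremal, so $c_m(G)=O(n^{m-j})$ by Lemma~\ref{lem:upper}. We first treat cyclic graphs. For the other graphs, we show that the reduced graph is bipartite, and that an odd cycle of sparse connections through $r$ of its components produces about $n^{m-r}$ cycles of length $m$. Parity guarantees such an odd cycle, and extremality forces it to pass through all components.

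\subsection{Cyclic graphs}\label{sec:cyclic}
Suppose that $G$ is cyclic, and let $\ell=m+2$. The sets $V_i$ cover all but $O(dn)$ vertices. Call a vertex \emph{exceptional} if it has at least $\eta n$ neighbors in each of two sets $V_i,V_{i'}$ with $i'-i\notin\{0,\pm2\}$. For such $i,i'$ there is a walk of length $m-2$ from $i$ to $i'$ in $C_\ell$. So each exceptional vertex lies in $\Omega(\eta^2n^{m-1})$ cycles of length $m$, and the set $Z$ of exceptional vertices has size $O(\eta^{-2})$.

Every other vertex has all but $O(\eta n)$ of its neighbors in $V_{i-1}\cup V_{i+1}$ for a unique $i$; put it in $V_i'$. Then $V_i\subseteq V_i'$ and $|V'_i|=h+O(dn)$. Each vertex of $V_i'$ is adjacent to all but $O(\eta n)$ vertices of $V'_{i-1}\cup V'_{i+1}$. Call an edge of $G-Z$ \emph{stray} unless it joins consecutive sets $V'_i$, and let $\beta$ be the number of stray edges. Averaging the degrees over each $V_i'$ and summing over $i$ gives
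\[
\ell k\le2(n-|Z|)+\frac{k|Z|+2\beta}{\min_i|V_i'|}=2n+O(d\eta^{-2})+\frac{2\beta}{\min_i|V_i'|}.
\]
Hence $\beta\ge(1-O(\eta))(\ell k-2n)h/2$. If $i'\ne i\pm1$, there is a walk of length $m-1$ from $i$ to $i'$ in $C_\ell$. So each stray edge lies in at least $(1-O(\eta))h^{m-2}$ cycles of length $m$ in $G-Z$ that have no other stray edge. This proves (I), and the cycles counted avoid $Z$.

\subsection{Short odd cycles}
From now on, assume that $G$ is not cyclic. Apply Lemma~\ref{lem:reg}. Let $R$ be the graph on the clusters whose edges are the pairs of positive density in $G'$.

Let $S$ be a set of at most $2m$ vertices of $G$, and let $E$ be a set of edges of $G[S]$. Remove $S$ from the clusters, and split each cluster according to neighborhoods in $S$. The pieces containing at least a $\sqrt\eps$-fraction of their cluster are called \emph{atoms}. Every cluster contains an atom, and the atoms cover all but $dn/2$ vertices. Define a graph $\Gamma$ whose nodes are the atoms and the vertices of $S$. Two atoms are adjacent if their clusters are adjacent in $R$. A vertex of $S$ is adjacent to the atoms inside its neighborhood, and the edges within $S$ are those of $E$. For each node, the adjacent atoms have total size at least $k-2dn$.

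\begin{lem}\label{lem:short}
Suppose that $\Gamma$ is not bipartite and $E$ contains no cycle. Then for some $S'\subseteq S$, the graph $G$ has $\Omega_*(n^{m-|S'|})$ cycles of length $m$ containing $S'$.
\end{lem}

\begin{proof}
Let $u_1\dots u_\ell$ be a shortest odd cycle of $\Gamma$. It contains an atom. If $\ell\le m$, extend it to a closed walk of length $m$ by moving back and forth between this atom and an adjacent atom. Adjacent atoms form $2\sqrt\eps$-regular pairs of density at least $d/2$. So the counting lemma gives the result, with $S'$ the set of vertices of $S$ on the cycle.

Suppose that $\ell\ge m+2$. By minimality, every node has at most two neighbors on the cycle, and if it has two, they are $u_{i-1}$ and $u_{i+1}$ for some $i$. Therefore $\ell(k-2dn)\le2n<(m+2)k$, and so $\ell=m+2$. Let $V_i$ be the union of the atoms adjacent to both $u_{i-1}$ and $u_{i+1}$. The same count shows that the $V_i$ cover all but $O(dn)$ vertices. Thus $|V_{i-1}|+|V_{i+1}|\ge k-O(dn)$ for all $i$. These $\ell$ sums total at most $2n<\ell k$, so each is $k+O(dn)$. As $\ell$ is odd, $|V_i|=h+O(dn)$.

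Replacing $u_i$ by any atom in $V_i$ gives another shortest odd cycle. An adjacent atom in $V_{i'}$ with $i'\ne i\pm1$ would have three neighbors on it, which is impossible. So each vertex of $V_i$ has $k-O(dn)$ neighbors in $V_{i-1}\cup V_{i+1}$. Thus $G$ is cyclic, a contradiction.
\end{proof}

Taking $S=\emptyset$ shows that $R$ is bipartite. Let it have $q$ components, and let $X_i^0,Y_i^0$ be the unions of the clusters on the two sides of the $i$th component. Each has size at least $k-2dn$. Hence $q\le j+1$, and $q\le j$ if $\rho\le1-\zeta$.

We extend these sets to classes $X_i,Y_i$. For a class $P$, write $\bar P$ for the other class with the same index. A vertex is \emph{attached} to $P$ if it has at least $\eta n$ neighbors in $\bar P^0$. Put each vertex in a class $P$ for which it has the most neighbors in $\bar P^0$. Then every vertex is attached to its own class. Also $P^0\subseteq P$, since a vertex of $P^0$ has at most $2dn$ neighbors outside $\bar P^0$. Define good and bad edges as in Section~3.

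Next we define a signed multigraph on $[q]$, whose edges we call \emph{links}. There is one negative loop at each $i$, and there are one positive and one negative link between any distinct $i,i'$. An edge of $G$ belongs to the negative link $ii'$ if its ends are attached to $X_i$ and $X_{i'}$, or to $Y_i$ and $Y_{i'}$. For $i\neq i'$, it belongs to the positive link $ii'$ if its ends are attached to $X_i$ and $Y_{i'}$, or to $Y_i$ and $X_{i'}$. An edge may belong to several links, and every bad edge belongs to the link given by the classes of its ends.

Let $|L|$ be the number of edges belonging to $L$, and call $L$ \emph{heavy} if $|L|\ge\eta n$. A cycle of links, possibly of length one or two, is \emph{unbalanced} if it has an odd number of negative links.

\begin{lem}\label{lem:ring}
If $L_1,\dots,L_r$ is an unbalanced cycle with at most one link that is not heavy, then
\[
c_m(G)=\Omega_*\Big(n^m\prod_{i=1}^r\frac{|L_i|}{n^2}\Big).
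\]
\end{lem}

\begin{proof}
Choose an edge $e_i$ from each $L_i$. If the chosen edges contain a cycle, then some $e_i$ from a heavy link has both ends on other chosen edges. This happens for an $O_*(1/n)$-fraction of the choices, and we discard these.

For any other choice, form $\Gamma$ with $E=\{e_1,\dots,e_r\}$ and with $S$ the set of their ends. A vertex of $S$ attached to $P$ is adjacent to an atom in $\bar P^0$. So we can join consecutive edges $e_i$ by walks through the atoms of the corresponding component. The resulting closed walk is odd because the cycle of links is unbalanced. Lemma~\ref{lem:short} now gives a set $S'$ lying in $\Omega_*(n^{m-|S'|})$ cycles of length $m$.

Let $s_i=|S'\cap e_i|$, so $|S'|\le\sum s_i$. An $\Omega(1)$-fraction of the choices have the same vector $(s_i)$. A fixed $m$-cycle arises from at most $\prod\kappa_i$ of these choices, where $\kappa_i$ is $|L_i|$, $mn$ or $m^2$ according as $s_i$ is $0$, $1$ or $2$. In each case $|L_i|n^{-s_i}/\kappa_i=\Omega(|L_i|/n^2)$, and the lemma follows.
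\end{proof}

\subsection{Finding the ring}
For any partition $V(G)=T\cup T'$ we have $k(|T|-|T'|)=2e(T)-2e(T')$. As $n$ is odd,
\begin{equation}\label{eq:parity}
e(T)+e(T')\ge h.
\end{equation}
Suppose that the heavy links contain no unbalanced cycle. Then, after exchanging the names $X_i$ and $Y_i$ for suitable $i$, all heavy links are positive. The sets $\bigcup X_i$ and $\bigcup Y_i$ then span only $O(\eta n)$ edges, contradicting \eqref{eq:parity}.

So let $L_1,\dots,L_r$ be a shortest unbalanced cycle of heavy links. Lemma~\ref{lem:ring} gives $c_m(G)=\Omega_*(n^{m-r})$. Hence $r\ge j$, and the bound in (II) holds if $r=j$. We also note the following.
\begin{itemize}
\item[($\ast$)] If $r=q$, then every other link lies in an unbalanced cycle of length at most $r-1$ whose remaining links are among $L_1,\dots,L_r$.
\end{itemize}
This is clear for a loop. Any other link forms an unbalanced cycle with one of the two arcs between its ends. That cycle has length $r$ only if the link has the same ends and sign as some $L_i$.

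Suppose that $r=q=j+1$. By ($\ast$), the $L_i$ are the only heavy links. Since $n=2k(j+1)-2(1-\rho)k$, some class $P$ has size at most $k-\frac{(1-\rho)k}{j+1}$. So each vertex of $\bar P$ lies in at least $\frac{(1-\rho)k}{j+1}$ bad edges. Hence the largest link, which is some $L_i$, has $\Omega((1-\rho)n^2)$ edges. Lemma~\ref{lem:ring} gives $c_m(G)=\Omega_*((1-\rho)n^{m-j})$. This proves the bound in (II).

Finally, let $\rho\le1-\zeta$, so that $r=q=j$. Relabel so that $L_i$ joins $i$ and $i+1$. By Lemma~\ref{lem:ring}, ($\ast$) and $c_m(G)=O(n^{m-j})$, we have $|L_i|=O_*(n)$, and every other link has $O_*(1)$ edges. Let $Z$ be the set of vertices attached to more than one class. Each lies in at least $\eta n$ bad edges, so $|Z|=O_*(1)$. Each vertex outside $Z$ lies in $O(\eta n)$ bad edges, which gives (R1).

Let $v\in Z$ lie in the class $P$, and fix a class $P'\ne P$ to which it is attached. We claim that all but $O_*(1)$ neighbors of $v$ lie in $\bar P\cup\bar P'$. This is trivial for $j=1$. Let $j\ge2$, and suppose that a third class $T$ contains more neighbors of $v$ than there are edges in any link outside the cycle. Then the links given by the pairs $(P,T)$, $(P',T)$ and $(P,\bar P')$ are all among the $L_i$. None of them is a loop, so they form a triangle. This triangle has an even number of negative links. But the only cycle formed by the $L_i$ is unbalanced, which proves the claim.

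Discard the bad edges inside $Z$, and the edges from each $v\in Z$ to classes other than its $\bar P$ and $\bar P'$. Let $E_i$ be the set of remaining bad edges for which the classes of the ends give the link $L_i$. All but $O_*(1)$ bad edges lie in $\bigcup E_i$. We may rename the classes so that $L_i$ is the only negative link of the cycle. Then \eqref{eq:parity} gives $|E_i|\ge h-O_*(1)$. A vertex meeting two different sets $E_i$ is outside $Z$, so it lies in $O(\eta n)$ bad edges. This gives (R2).

For each $v\in Z$, the edges from $v$ to $\bar P'\setminus Z$ form one connector with center $v$. Every other edge of $E_i$ avoids $Z$, and forms a connector by itself with either end as its center. Property (R3) follows from the claim and from the rule by which vertices were assigned to classes. Property (R4) holds because the cycle $L_1,\dots,L_j$ is unbalanced. This completes the proof of Theorem~\ref{thm:structure}. \qed

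\section{Proof of Proposition~\ref{prop:opt}}
Write $M_i=\max\{a_i,b_i\}$ and $\omega(x)=\frac x{1-x}$. If $j=1$, then $M_1\ge\frac12$, so $\lambda_1\ge1-\theta(\rho)$, and \eqref{eq:coef} gives $Q\ge\Phi_{1,\nu}(\rho)$. From now on let $j\ge2$.

For $\mathbf x=(x_1,\dots,x_j)$, let $f_{\mathbf x}(t)=[z^t]\prod R_{x_i}(z)$ for integers $t$, and extend $f_{\mathbf x}$ linearly between consecutive integers. Since $(1-z)^2\prod R_{x_i}(z)$ has nonnegative coefficients, $f_{\mathbf x}$ is convex and nondecreasing on $\mathbb R$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
Q\ge f_{\mathbf x}(\nu-\Delta),\qquad\text{where }\Delta=s+1-\sum_{i=1}^j\lambda_i.
\end{equation}
On the other hand, the coefficient in \eqref{eq:Phi} equals $f_{\mathbf x}(\nu-\theta(x_1))$. Our plan is to increase the largest coordinate of $\mathbf x$ until its $\theta$-value is at least $\Delta$. The factors $\gamma_i$ will pay for this change.

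\begin{lem}\label{lem:chain}
Let $y_1,\dots,y_r\in[0,1)$ and $c_0,\dots,c_r\in[0,1]$, with $c_0=0$ and $c_r=1$. Then
\[
\sum_{i=1}^r\tau(c_i,1-c_{i-1},y_i)\ge\frac{1-\sum y_i}{\prod(1-y_i)}.
\]
\end{lem}

\begin{proof}
We may assume that $\sigma=1-\sum y_i>0$. Let $s_i=y_1+\dots+y_i$, and let $c_i'=s_i+u_i$ be the point of $[s_i,s_i+\sigma]$ nearest to $c_i$. Then $u_0=0$ and $u_r=\sigma$. If $u_i>u_{i-1}$, then $c_i'\le c_i$ and $c'_{i-1}\ge c_{i-1}$. Also $c_i'\le\prod_{l>i}(1-y_l)$ and $1-c'_{i-1}\le\prod_{l<i}(1-y_l)$. By monotonicity of $\tau$, the $i$th term is then at least
\[
\frac{u_i-u_{i-1}}{c_i'(1-c'_{i-1})(1-y_i)}\ge\frac{u_i-u_{i-1}}{\prod_l(1-y_l)}.
\]
Summing over these $i$ proves the lemma.
\end{proof}

\begin{claim}\label{cl:total}
$\Delta\le\theta(\rho)$.
\end{claim}

\begin{proof}
For $T\subseteq[j]$, write $x(T)=\sum_{l\in T}x_l$ and $\lambda(T)=\sum_{l\in T}\lambda_l$, and put
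\[
\phi(T)=1-\frac{1-x(T)}{\prod_{l\in T}(1-x_l)}=\sum_{T'\subseteq T,\ |T'|\ge2}(|T'|-1)\prod_{l\in T'}\omega(x_l).
\]
The first expression gives $\phi(T)\le x(T)$. The second shows that $\sum\phi(T_i)\le\phi(\bigcup T_i)$ whenever the sets $T_i$ pairwise share at most one element.

If $s\ge1$, a \emph{segment} is a cyclic interval from one element of $I$ to the next, including both ends. Apply Lemma~\ref{lem:chain} to a segment $T$, taking the $y_l$ to be its $x_l$ and the inner $c_l$ to be its $a_l$. The end terms are $\tau(a_i,1,x_i)\le\lambda_i$ and $\tau(1,b_{i'},x_{i'})\le\lambda_{i'}$, so
\begin{equation}\label{eq:segment}
\lambda(T)\ge1-\phi(T).
\end{equation}
Summing over the $2s+1$ segments gives $2\sum\lambda_l\ge2s+1-\rho\geq 2s$. Thus $\Delta\le1$, and this is trivial for $s=0$.

It remains to show that $\Delta\le\omega(\rho)$ when $\rho<\frac12$. Choose $i\in I$ with $M_i$ largest. Let $i'$ be the next element of $I$, where $i'=i$ if $s=0$. Let $T$ be the set of indices strictly between them, and put $y=x_i+x(T)$. We show that
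\begin{equation}\label{eq:special}
\lambda_i+\lambda(T)\ge1-\omega(y).
\end{equation}
If $M_i\ge\frac12$, then already $\lambda_i\ge1-\omega(x_i)$. Otherwise let $M=\max\{M_i,x_i\}<\frac12$, so that $\lambda_i\ge\frac{2(M-x_i)}{1-x_i}$. Apply Lemma~\ref{lem:chain} to the sequence $M,(x_l)_{l\in T},M$, with the inner $c_l$ as before. The end terms vanish because $a_i,b_{i'}\le M$. Hence $\lambda(T)\ge\frac{1-2M-x(T)}{1-x_i}$. Adding the two bounds gives $1-\frac y{1-x_i}\ge1-\omega(y)$, which proves \eqref{eq:special}.

The other $2s$ elements of $I$ are the ends of $s$ disjoint segments that avoid $T\cup\{i\}$. By \eqref{eq:segment}, these contribute at least $s-(\rho-y)$ to $\sum\lambda_l$. Therefore $\Delta\le\omega(y)+\rho-y\le\omega(\rho)$.
\end{proof}

Rotate the indices so that $x_1$ is the largest coordinate. If $x_1\ge\frac12$, then $\Delta\le1=\theta(x_1)$, and we are done by \eqref{eq:jensen}. So let $x_1<\frac12$. Put $\xi_i=(\frac12-M_i)_+$ for $i\in I$, and let
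\[
\xi=\sum_{i\in I}\xi_i,\qquad\delta=\min\{\xi,\ \rho-x_1,\ \tfrac12-x_1\}.
\]

\begin{claim}\label{cl:shift}
$\Delta\le\theta(x_1+\delta)$.
\end{claim}

\begin{proof}
By Claim~\ref{cl:total}, we may assume that $\delta=\xi$. For $i\in I$ we have $1-\lambda_i\le\omega(x_i+\xi_i)$. This is clear if $\xi_i=0$. Otherwise $M_i=\frac12-\xi_i\ge x_i$ and $2M_i(1-x_i)\le1-x_i-\xi_i$, so
\[
\lambda_i\ge\frac{2(M_i-x_i)}{1-x_i-\xi_i}=1-\omega(x_i+\xi_i).
\]
By convexity of $\omega$,
\[
\Delta\le\sum_{i\in I}\omega(x_i+\xi_i)-s\le\sum_{i\in I}\omega(x_i)-s+\omega(x_1+\xi)-\omega(x_1).
\]
Set aside an element of $I$ with the largest $x_i$, and pair up the others. For each pair $l,l'$, both $1-x_l$ and $1-x_{l'}$ are at least $x_l+x_{l'}$, so $\omega(x_l)+\omega(x_{l'})\le1$. Hence $\sum_{i\in I}\omega(x_i)\le\omega(x_1)+s$, and the claim follows.
\end{proof}

Obtain $\mathbf x'\ge0$ from $\mathbf x$ by adding $\delta$ to $x_1$ and subtracting amounts $\delta_i\ge0$ with sum $\delta$ from the other coordinates. Coefficientwise, $R_{x_1'}\le R_{x_1}$, and for $i\ge2$,
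\[
R_{x_i'}\le\frac{1-x_i'}{1-x_i}R_{x_i}\le(1+2\delta_i)R_{x_i}.
\]
Thus $f_{\mathbf x'}\le e^{2\delta}f_{\mathbf x}$. If $\xi_i>0$, then $a_{i-1}\ge\frac12+\xi_i$ and $a_i\le\frac12-\xi_i$. So $\gamma_{i-1},\gamma_i\ge1+2\xi_i$, and no factor $\gamma_l$ arises twice in this way. Since $(1+u)^2\ge e^u$ on $[0,1]$, we get $\gamma_1\cdots\gamma_j\ge e^{2\xi}\geq e^{2\delta}$. By \eqref{eq:jensen} and Claim~\ref{cl:shift},
\[
\gamma_1\cdots\gamma_j\,Q\ge f_{\mathbf x'}(\nu-\Delta)\ge f_{\mathbf x'}(\nu-\theta(x_1'))\ge\Phi_{j,\nu}(\rho).
\]
This proves Proposition~\ref{prop:opt}. \qed

\section{Proof of Theorem~\ref{thm:exact}}
Here $j=1$ and $\rho<\frac34$, so we take $\zeta=\frac14$. Let $G$ be extremal, and put
\[
t=m-2,\qquad N=\tfrac{n-1}2,\qquad p=N-k,\qquad D=p+1.
\]
Note that $D\le h$ if and only if $k\ge\frac{n+1}3$. We first treat graphs with a ring decomposition. The cyclic case can occur only in part (ii), and we exclude it at the end.

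\subsection{Reducing to one vertex}
For a connector $S$, write $\gamma_S$ for its factor $\gamma_1$. Then $\gamma_S\ge1$ and $\gamma_S\ge2-|S|/h-O(\eta)$. By \eqref{eq:count}, the case $j=1$ of Proposition~\ref{prop:opt}, and Lemma~\ref{lem:upper}, we have $\sum_S|S|\gamma_S\le(1+O(\eta))h$. Since $\sum_S|S|\ge h-O_*(1)$, it follows that $\sum_S|S|=h+O(\eta n)$ and $\sum_S|S|^2\geq h^2-O(\eta n^2)$. So one connector has $h+O(\eta n)$ edges. Let $v$ be its center.

Let $X,Y$ be the two classes with $v$ removed, and put $A=N_G(v)\cap X$ and $B=N_G(v)\cap Y$. Then $\beta=e(X)+e(Y)=O(\eta n)$ and $|A|,|B|=h+O(\eta n)$. The equality
\[
k|X|-|A|-2e(X)=k|Y|-|B|-2e(Y)
\]
forces $|X|=|Y|=N$. By symmetry we may assume that $|A|=h-g$ and $|B|=h+g$, where $0\le g\le\beta$.

Let $F=G[X,Y]$, let $U$ be its bipartite complement, and let $P$ count the paths of length $t$ from $A$ to $B$ in $F$. Any two vertices in the same part have at least $2k-N-O(\eta n)\ge k/5$ common neighbors in $F$. So each edge inside $X$ or $Y$ lies in $\Omega(n^t)$ cycles of length $m$ whose other edges are in $F$. Therefore
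\begin{equation}\label{eq:P}
c_m(G)\ge P+\Omega(\beta n^t).
\end{equation}

\subsection{The case $k\ge\frac{n+1}3$}
Delete at most $2\beta$ edges of $U$ to get a graph $U'$ with degrees at most $D$ on $A\cup B$ and at most $p$ elsewhere. Let $\mu=hD-e_{U'}(A,B)\ge0$. As $t$ is odd, every $\lambda\in[-D,D]$ satisfies $\lambda^t\le D^t-\frac12D^{t-1}(D-\lambda)$. Apply this to the eigenvalues of $U'$ and evaluate the quadratic forms at $\one_{A\cup B}$. This gives
\begin{equation}\label{eq:spectral}
W_t^U(A,B)\le hD^t-\tfrac12D^{t-1}\mu+O(\beta n^{t-1}).
\end{equation}

We next find a nearby graph $G^*\in\dG(n,k)$. Add $g$ vertices to $A$ and remove $g$ from $B$, obtaining $A^*$ and $B^*$. Delete from $U'$ all edges at these $2g$ vertices, and the at most $2\mu$ edges leaving $A\cup B$. What remains is a balanced bipartite graph on $A^*\cup B^*$ with maximum degree at most $D$, together with one on the other vertices with maximum degree at most $p$. They fall short of being $D$-regular and $p$-regular by $O(\mu+\beta n)$ edges.

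In either graph, we can gain an edge by at most three changes while keeping the degree bound. Take vertices $x,y$ of deficient degree in opposite parts, and a non-neighbor $y'$ of $x$ in the part of $y$. If $y'$ is deficient, add $xy'$. Otherwise choose a neighbor $x'$ of $y'$ not adjacent to $y$, and replace $x'y'$ by $xy'$ and $x'y$. Repeating this gives the complement $U^*$ of an odd block, with $|E(U)\triangle E(U^*)|=O(\mu+\beta n)$. Let $G^*\in\dG(n,k)$ be the corresponding graph.

Define the vector $f$ by $U\one=p\one+f$, so that $F\one=k\one-f$. It is within $\ell_1$-distance $2\beta$ of $\one_{A\cup B}$. We have
\[
W_i^U(A)=p^i|A|+\sum_{l<i}p^{i-1-l}f^{\top}U^l\one_A,\qquad
W_i^F(B)=k^i|B|-\sum_{l<i}k^{i-1-l}f^{\top}F^l\one_B.
\]
Substituting in \eqref{eq:tele} gives
\[
P=\kappa|A||B|-W_t^U(A,B)+\Psi,
\]
where $\kappa=\sum_{i<t}(-p)^ik^{t-1-i}=O(n^{t-1})$. Here $\Psi$ is the sum of the products involving $f$, minus the number of walks from $A$ to $B$ of length $t$ that are not paths.

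Each of $f^\top U^l\one_A$ and $f^\top F^l\one_B$ is $O(n^{l+1})$, and changes by $O((\mu+\beta n)n^{l-1})$ when we pass to $G^*$. Among the walks that are not paths, $O(n^{t-2})$ use a given edge and $O(n^{t-1})$ have a given end. So $\Psi$ changes by $O((\mu+\beta n)n^{t-2})$. Since $W_t^{U^*}(A^*,B^*)=hD^t$, \eqref{eq:P} and \eqref{eq:spectral} give
\[
c_m(G)-c_m(G^*)\ge\tfrac12D^{t-1}\mu+\Omega(\beta n^t)-O(g^2n^{t-1})-O((\mu+\beta n)n^{t-2}).
\]
We have $g^2=O(\eta\beta n)$ and, by hypothesis, $D^{t-1}\ge C^{t-1}n^{t-2}$. For large $C$, extremality therefore forces $\mu=\beta=0$. Thus $G\in\dG(n,k)$, which proves (i).

Let $m=5$. In any member of $\dG(n,k)$, the graph $F[A,B]$ is $r$-regular and the sets $X\setminus A$, $Y\setminus B$ have size $u$. These two sets span an $h$-regular graph, and are completely joined to $B$ and $A$, respectively. Counting paths by their middle edge gives $P=hr(r-1)^2+2hu\,r(h-1)+uh^3$. This is the value in (ii).

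\subsection{The case $m=5$ and $k<\frac{n+1}3$}
For $a\in A$, $y\in N_F(a)$ and $b\in B$, we have
\[
|N_F(y)\cap N_F(b)|=d_F(y)+d_F(b)-N+|N_U(y)\cap N_U(b)|.
\]
Sum this over all such triples, and let $\Lambda$ be the total of the last terms. At most $2k\,e_F(A,B)$ walks of length three from $A$ to $B$ are not paths. Hence
\begin{equation}\label{eq:pent}
P\ge|A||B|(k-1)(2k-1-N)+\Lambda-(2k+|B|)\,e_F(A,B)-O(\beta n^2).
\end{equation}
Every member of $\dG(n,k)$ has $\beta=\Lambda=e_F(A,B)=0$. So it has exactly $h^2(k-1)(2k-1-N)$ pentagons, which is the value in (ii).

\begin{claim}
$\Lambda\ge3k\,e_F(A,B)$.
\end{claim}

\begin{proof}
Fix $a\in A$, and write $T=N_U(a)$ and $S_b=N_U(b)$. The contribution of $a$ to $\Lambda$ is $\Lambda_a=\sum_{b\in B}e_U(S_b,Y\setminus T)$. We show that $\Lambda_a\ge3k|B\setminus T|$, so we may assume $\Lambda_a<3k|B|$. All degrees in $U$ are $D+O(\eta n)$, and $D>h$.

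Call $b$ \emph{tight} if $e_U(S_b,Y\setminus T)\le D^2/10$. All but $O(1)$ vertices of $B$ are tight. If $b$ and $b'$ are tight, then each of $S_b,S_{b'}$ receives at least $(0.9-O(\eta))D^2$ of the $(1+O(\eta))D^2$ edges of $U$ at $T$. Hence $|S_b\cap S_{b'}|\ge D/2$.

Let $b\in B\setminus T$. If $b$ is not tight, its own term in $\Lambda_a$ is at least $D^2/10$. If $b$ is tight, the edges of $U$ at $b$ contribute at least $D/2$ to the term of every tight $b'$. Therefore $2\Lambda_a\ge\Omega(k^2)|B\setminus T|$, which suffices.
\end{proof}

As $|B|\le0.6k$ and $g^2=O(\eta\beta n)$, the claim together with \eqref{eq:P} and \eqref{eq:pent} gives
\[
c_5(G)\ge h^2(k-1)(2k-1-N)+\Lambda/10+\Omega(\beta n^3).
\]
So $\beta=\Lambda=e_F(A,B)=0$. This means that $A\subseteq N_U(b)$, and that every edge of $U$ meeting $N_U(b)$ ends in $N_U(a)$, for all $a\in A$ and $b\in B$. The same holds with $A$ and $B$ exchanged. Thus $Y'=N_U(a)$ and $X'=N_U(b)$ do not depend on $a$ and $b$, they have size $D$, and no edge of $U$ leaves $X'\cup Y'$. Hence $G\in\dG(n,k)$.

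\subsection{Excluding cyclic graphs}
Suppose that $m=5$ and $G$ is cyclic. The members of $\dG(n,k)$ then have $(1+O(d))h^4$ pentagons, so (I) forces $7k-2n=2$. They then have exactly $h^4-\frac12h^3$ pentagons. We obtain a contradiction by showing that $c_5(G)\ge h^4-h^2$.

We use the notation of Section~\ref{sec:cyclic}. That argument, run with $\eta^3$ in place of $\eta$, gives $(1-O(\eta^3))h^4$ pentagons avoiding $Z$. A vertex of $Z$ would lie in $\Omega(\eta^2n^4)$ more, so $Z=\emptyset$. Also the number of stray edges is $\beta=(1+O(\eta))h$.

Let $\alpha_i=k-|V'_{i-1}|-|V'_{i+1}|$, so $\sum\alpha_i=2$. For $w\in V_i'$, let $\mu(w)$ count its non-neighbors in $V'_{i-1}\cup V'_{i+1}$. Then $w$ lies in exactly $\alpha_i+\mu(w)$ stray edges. Thus $2\beta\ge\sum(\alpha_i)_+|V_i'|$, which forces $\alpha_i\ge0$ for all $i$. Put
\[
\mu=\tfrac12\sum_w\mu(w)=\beta-\tfrac12\sum_i\alpha_i|V_i'|=O(\eta h).
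\]
At most $2\mu$ stray edges meet sets with $\alpha_i=0$. A stray edge within one set, or between sets at distance two, lies in at least $(4-O(\eta))h^3$ pentagons with no other stray edge. So there are only $O(\eta h)$ such edges. Hence we may assume that $\alpha_0=\alpha_3=1$. Solving for the sizes gives
\[
|V_0'|=|V_3'|=h+1,\qquad|V_4'|=|V_6'|=h,\qquad|V_1'|=|V_2'|=|V_5'|=h-1,
\]
and $\beta=h+1+\mu$.

If consecutive sets were completely joined, each stray edge inside $V_0'\cup V_3'$ would lie in at least $h^2(h-1)$ pentagons with no other stray edge. Each of the at most $2\mu$ others would lie in at least $h^3-O(h^2)$. The missing edges lower the count for a stray edge $ww'$ by $O((\mu(w)+\mu(w'))h^2+\mu h)$, and each vertex lies in $O(\eta h)$ stray edges. Therefore
\[
c_5(G)\ge(h+1+\mu)h^2(h-1)-O(\eta\mu h^3)\ge h^4-h^2.
\]
This completes the proof of Theorem~\ref{thm:exact}. \qed

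\section{Concluding remarks}
Problem~\ref{prob} asks for exact values. We have determined the order of $t_m(n,k)$ throughout \eqref{eq:range}, its asymptotic value when $\rho$ is bounded away from $1$, and its exact value for pentagons outside a window of length $O(\sqrt n)$ below $\frac n2$. We have not determined the leading constant as $\rho\to1$, nor the exact value of $t_5(n,k)$ in that window.

For $m\ge7$, an exact formula would have to resolve a further extremal problem. In the range of Theorem~\ref{thm:exact}(i), the degrees determine the number of non-backtracking walks between the ports, but not the number of paths. Already for $m=7$, the latter depends on the number of $4$-cycles in the regular bipartite graph between the two ports.

Finally, it would be interesting to know whether every extremal graph with $j\ge2$ contains $j$ vertices whose deletion leaves $j$ bipartite components, as the members of $\dG(n,k)$ do when $\rho$ is bounded away from $1$.

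\begin{thebibliography}{9}
\bibitem{AES} B. Andr\'asfai, P. Erd\H os and V. T. S\'os, On the connection between chromatic number, maximal clique and minimal degree of a graph, \emph{Discrete Math.} 8 (1974), 205--218.
\bibitem{CdVK} S. Cambie, R. de Joannis de Verclos and R. J. Kang, Regular Tur\'an numbers and some Gan--Loh--Sudakov-type problems, \emph{J. Graph Theory} 102 (2023), 67--85.
\bibitem{CT} Y. Caro and Zs. Tuza, Regular Tur\'an numbers, arXiv:1911.00109.
\bibitem{HHMX} J. He, X. Hou, J. Ma and T. Xie, Counting triangles in regular graphs, arXiv:2309.02993.
\bibitem{KS} J. Koml\'os and M. Simonovits, Szemer\'edi's regularity lemma and its applications in graph theory, in \emph{Combinatorics, Paul Erd\H os is Eighty}, Vol.~2, Bolyai Soc. Math. Stud. 2 (1996), 295--352.
\bibitem{Lo} A. S. L. Lo, Triangles in regular graphs with density below a half, \emph{Combin. Probab. Comput.} 18 (2009), 435--440.
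\bibitem{NWX} B. Ning, J. Wang and Y. Xue, On the chromatic profile for tripartite graphs and beyond, arXiv:2604.09394.
\end{thebibliography}
\end{document}
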